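\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage[round]{natbib}
\usepackage{thmtools,thm-restate}
\usepackage{setspace}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Prof}{\mathbf{R}}
\newcommand{\Marg}{\mathrm{Margin}}
\newcommand{\Std}{\mathsf{Standard}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\Df}{\mathrm{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{The Price of Coherent IIA:\\ Advantages and Standards in Random Elections}
\author{Claude}
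\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Split Cycle escapes Arrow's Theorem by weakening Independence of Irrelevant Alternatives (IIA) to Coherent IIA, at the cost of sometimes leaving several candidates undefeated. How many it leaves in a typical election has so far been estimated by simulation. In this paper, we determine the growth exponent. Under impartial culture with $m$ candidates and $n$ voters, where $n/\log m\to\infty$, Split Cycle has $m^{\gamma+o(1)}$ winners, both with high probability and in expectation, where $\gamma=2\sqrt{10}-6\approx 0.3246$. The winners are asymptotically the candidates above a sharp threshold in the Borda ranking. The proof uses the Advantage-Standard model of Holliday and Kelley: the standard that a margin must exceed is essentially determined by the strength of the candidate who would do the defeating. The exponent $\gamma$ is also the optimal lower bound for rules satisfying Holliday and Pacuit's axioms for defeat, and the optimal upper bound for Condorcet consistent methods satisfying positive involvement. By contrast, another acyclic rule in the Advantage-Standard model is stable for winners and has only $m^{o(1)}$ winners.
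\end{abstract}

\tableofcontents

\section{Introduction}

Arrow's Theorem \citep{Arrow1963} shows how little room there is for a rational social preference if the verdict on two candidates may depend only on how the voters rank those two. One response is to let the rest of the election matter in a limited way. In the Advantage-Standard model of \citet{HK2021}, the \textit{advantage} of one candidate over another depends only on that pair, but it counts as a defeat only if it exceeds a \textit{standard} computed from the rest of the profile. A leading example is Split Cycle \citep{HP2021,HP2023}, which raises the standard just enough to break every majority cycle. Among rules satisfying a weakening of IIA called Coherent IIA, together with some background axioms, Split Cycle recognizes the most defeats.

The cost of this escape is that several candidates may remain undefeated. There are two lines of work on that cost. The first consists of impossibility theorems, which show that properties of Split Cycle such as stability for winners and positive involvement conflict with various ways of limiting ties \citep{HNPZ2024,Holliday2026}. These theorems rest on particular profiles and do not say how large a typical tie is.

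The second line considers random elections. For the top cycle, the answer under impartial culture is known: with many candidates, it almost always contains all of them \citep{Bell1981}. Several finer solutions behave in the same way on uniformly random tournaments \citep{Fey2008}. For Split Cycle, the closest work is that of \citet{HT2022} and \citet{HP2023}, who use the Gaussian limit of the margins to estimate the number of winners by simulation. They find small averages that rise slowly with the number of candidates. We know of no earlier result determining whether this number is bounded, logarithmic, polynomial, or linear.

We show that it is polynomial, with exponent
\[\gamma=2\sqrt{10}-6=0.32455\ldots.\]
This holds whenever the number of voters grows faster than the logarithm of the number of candidates. In particular, the probability of a unique Split Cycle winner tends to zero, and so does the fraction of candidates who win. It follows that polynomially large ties are unavoidable under Coherent IIA and the background axioms.

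The definition of Split Cycle refers to exponentially many overlapping cycles. Separating the advantage from the standard makes it tractable. We assign each candidate a strength and show that, for the pairs that matter, the standard for $y$ to defeat $x$ is a linear function of the strength of $y$ alone, up to a small error. What remains is to maximize a linear function over a disk. The probabilistic technique, which combines an extension lemma with a bound excluding overly unlikely configurations, is borrowed from the theory of sparse random graphs \citep{SS1988,Spencer1990}.

Section~\ref{Framework} reviews the Advantage-Standard model, Split Cycle, and impartial culture. Section~\ref{Standards} estimates the standards in a random election. Section~\ref{Winners} states the main theorem. Section~\ref{Axioms} draws consequences for classes of rules defined by axioms, and Section~\ref{Conclusion} concludes. The longer proofs are collected in the Appendix.

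\section{The Framework}\label{Framework}

A \textit{profile} $\Prof$ assigns to each of $n$ voters a linear order of a set $X$ of $m$ candidates. We write $\Marg_\Prof(y,x)$ for the number of voters who rank $y$ above $x$ minus the number who rank $x$ above $y$, omitting the subscript when the profile is clear. Let $\Prof^{-x,y}$ be the result of deleting the comparison between $x$ and $y$ from every ballot. In $\Prof^{-x,y}$, the margin between $x$ and $y$ is zero and all other margins are unchanged.

A \textit{defeat rule} assigns to each profile, with any finite sets of voters and candidates, an asymmetric relation of defeat on the candidates. Its \textit{winners} are the undefeated candidates. We use the case of the Advantage-Standard (AS) model in which the advantage is the margin.

\begin{definition}[\citealt{HK2021}]
A defeat rule is \textit{AS represented} by a nonnegative function $\Std$ if for every profile $\Prof$ and distinct candidates $x,y$,
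\[y\mbox{ defeats }x\mbox{ in }\Prof\iff \Marg_\Prof(y,x)>\Std(y,x,\Prof^{-x,y}).\]
\end{definition}

A \textit{majority path} is a sequence of distinct candidates, each of whom has a positive margin over the next. Its \textit{strength} is the least of these margins. Two standards will concern us. In both, the maximum of the empty set is $0$.

\begin{definition}\label{TwoStandards} For distinct candidates $x,y$, let
\begin{align*}
\Std_\SC(y,x,\Prof^{-x,y})&=\mbox{the maximum strength of a majority path from $x$ to $y$ in }\Prof^{-x,y},\\
\Std_\Df(y,x,\Prof^{-x,y})&=\max\big(\{0\}\cup\{\Marg(u,y)\mid u\in X\setminus\{x,y\}\}\big).
\end{align*}
Let $\SC(\Prof)$ and $\Df(\Prof)$ be the sets of winners for the defeat rules that these standards represent.
\end{definition}

The first standard represents Split Cycle \citep[\S~4.3]{HK2021}. The winners for the second are the candidates that \citet{Holliday2026} calls \textit{defensible} (cf.~\citealt{Kasper2019}). A majority path from $x$ to $y$ in $\Prof^{-x,y}$ ends with a step from some $u\notin\{x,y\}$ to $y$. Hence $\Std_\SC\leq\Std_\Df$ and $\SC(\Prof)\subseteq\Df(\Prof)$.

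\begin{example}
Suppose that $a$ beats $b$, $b$ beats $c$, and $c$ beats $a$, each by $5$, and that each of them beats $d$ by $1$. There is no majority path from $d$ to $a$, so the Split Cycle standard for $a$ to defeat $d$ is $0$. The second standard for $a$, $b$, or $c$ to defeat $d$ is $5$. Thus, $d$ is defensible but is not a Split Cycle winner.
\end{example}

Under \textit{impartial culture}, the ballots are independent and uniformly distributed. All limits below are taken as $m\to\infty$ with $n=n(m)$. An event holds \textit{with high probability} (w.h.p.) if its probability tends to $1$. Put $L=\ln m$. Except in Proposition~\ref{FewVoters}, we assume throughout that
\begin{equation}\label{Regime} n/L\to\infty.\end{equation}
Since any such sequence $n(m)$ is allowed, the results cover both $n=m$ and the familiar setting in which the number of voters is sent to infinity first.

\section{Advantages and Standards in Random Elections}\label{Standards}

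We generate the profile from independent random variables $U_{ix}$, uniform on $[0,1]$, with voter $i$ ranking the candidates in decreasing order of $U_{ix}$. For distinct $x,y$, define
\[\zeta_i(x)=\sqrt3\,(2U_{ix}-1),\qquad \omega_i(y,x)=\sqrt3\,\sgn(U_{iy}-U_{ix})-\zeta_i(y)+\zeta_i(x).\]
These variables are bounded, $\zeta_i(x)$ has mean $0$ and variance $1$, and $\omega_i(x,y)=-\omega_i(y,x)$. Since $\E[\sgn(U_{iy}-U_{ix})\mid U_{iy}]=2U_{iy}-1$, we have
\begin{equation}\label{Degenerate}\E[\omega_i(y,x)\mid U_{ix}]=\E[\omega_i(y,x)\mid U_{iy}]=0.\end{equation}
It follows that the variables $\zeta_i(x)$, together with one variable $\omega_i(y,x)$ for each unordered pair, are uncorrelated. Each $\omega_i(y,x)$ therefore has variance $3-1-1=1$.\footnote{This is the decomposition of \citet{Hoeffding1948}. It is closely related to the splitting of margins into a Borda part and a cyclic part in \citealt{Zwicker1991} and \citealt{HT2022}.}

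\begin{definition}
The \textit{strength} of a candidate $x$ and the \textit{residual} of a pair $y,x$ are
\[Z_x=\frac{1}{\sqrt{nL}}\sum_i\zeta_i(x),\qquad \xi_{yx}=\frac{1}{\sqrt{nL}}\sum_i\omega_i(y,x).\]
Let $M(y,x)$, $S_\SC(y,x)$, and $S_\Df(y,x)$ be the margin and the two standards of Definition~\ref{TwoStandards}, each multiplied by $\sqrt{3/(nL)}$.
\end{definition}

With this scaling, the advantage of $y$ over $x$ is
\begin{equation}\label{Decomp} M(y,x)=Z_y-Z_x+\xi_{yx}.\end{equation}
Let $B_x=\frac1{m-1}\sum_{y\neq x}M(x,y)$. Ordering candidates by $B_x$, with ties broken arbitrarily, gives the \textit{Borda ranking}. Our first lemma describes the distribution of strengths and shows that they can be read off the profile.

\begin{restatable}{lemma}{Counting}\label{Counting}
Fix $t\in(0,\sqrt2)$ and $\eta>0$.
\begin{enumerate}
\item The number of candidates with $Z_x\geq t$ has expectation at most $m^{1-t^2/2+o(1)}$ and is w.h.p.\ equal to $m^{1-t^2/2+o(1)}$.
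\item W.h.p., $|B_x-Z_x|\leq\eta$ for every $x$.
\end{enumerate}
\end{restatable}

The next two propositions are the core of the argument. Together they say that, where it matters, the standard for $y$ to defeat $x$ is about $2-Z_y$. Put
\[\theta=\sqrt{10}-2=1.16227\ldots,\quad\mbox{so that}\quad\gamma=1-\theta^2/2.\]

\begin{restatable}{proposition}{Floor}\label{Floor}
Fix $\eta>0$. W.h.p., both of the following hold.
\begin{enumerate}
\item For every $y$, there is a $u\neq y$ with $Z_u<1$ and $M(u,y)\geq 2-Z_y-\eta$.
\item For all distinct $x,y$ with $Z_x\geq\theta$, we have $S_\SC(y,x)\geq\min\{2-Z_y-\eta,\ 0.84\}$.
\end{enumerate}
\end{restatable}

A matching upper bound for all pairs cannot be expected, since some candidates suffer an unusually heavy loss. It suffices that every candidate has a suitable opponent who does not.

\begin{restatable}{proposition}{Ceiling}\label{Ceiling}
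Fix $(z,a)$ with $z^2+a^2=2$, and fix $\eta\in(0,1/200]$. For large $m$, with probability at least $1-m^{-3/4}$, for every $x$ there is a $y\neq x$ such that
\[|Z_y-z|\leq\eta,\qquad|\xi_{yx}-a|\leq\eta,\qquad S_\Df(y,x)\leq2-Z_y+\eta.\]
\end{restatable}

\section{The Number of Winners}\label{Winners}

The source of the exponent can now be described informally. If the standard is $2-Z_y$, then by (\ref{Decomp}), $y$ defeats $x$ when
\[2Z_y+\xi_{yx}>2+Z_x.\]
The strength of $y$ counts twice, because it both raises the advantage and lowers the standard. For a typical $x$, the points $(Z_y,\xi_{yx})$ fill the disk of radius $\sqrt2$, on which the maximum of $2z+a$ is $\sqrt{10}$. So $x$ survives when $Z_x>\sqrt{10}-2=\theta$, and there are about $m^{1-\theta^2/2}$ such candidates.

The half of this argument showing that weak candidates lose is short. We record it separately for use in Section~\ref{Axioms}.

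\begin{lemma}\label{WeakLose}
Fix $\eta\in(0,1/200]$. For large $m$, with probability at least $1-m^{-3/4}$, for every $x$ with $Z_x\leq\theta-5\eta$ there is a $y\neq x$ with $M(y,x)\geq S_\Df(y,x)+\eta$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{Ceiling} with $(z,a)=\sqrt{2/5}\,(2,1)$, for which $2z+a=\sqrt{10}$. For the resulting $y$,
\[M(y,x)=(2Z_y+\xi_{yx})-Z_x-Z_y\geq(\sqrt{10}-3\eta)-(\theta-5\eta)-Z_y=2-Z_y+2\eta\geq S_\Df(y,x)+\eta.\qedhere\]
\end{proof}

Our main result is the following.

\begin{restatable}{theorem}{Main}\label{Main}
Assume impartial culture with $n/\ln m\to\infty$, and fix $\varepsilon\in(0,\gamma)$. W.h.p.:
\begin{enumerate}
\item every defensible candidate, and hence every Split Cycle winner, is in the first $m^{\gamma+\varepsilon}$ places of the Borda ranking;
\item all but a fraction $o(1)$ of the candidates in the first $\lfloor m^{\gamma-\varepsilon}\rfloor$ places of the Borda ranking are Split Cycle winners.
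\end{enumerate}
Moreover, $|\SC(\Prof)|$ and $|\Df(\Prof)|$ both equal $m^{\gamma+o(1)}$, w.h.p.\ and in expectation.
\end{restatable}

The assumption on the number of voters cannot be substantially weakened.

\begin{proposition}\label{FewVoters}
Under impartial culture with $n=o(\ln m)$, we have $\E|\SC(\Prof)|=m^{o(1)}$.
\end{proposition}

\begin{proof}
If every voter ranks $y$ above $x$, then $y$ defeats $x$, since a path of strength $n$ from $x$ to $y$ would create a cycle in every ballot. Let $q=\prod_i(1-U_{ix})$. Given the variables $U_{ix}$, the probability that no candidate is unanimously preferred to $x$ is $(1-q)^{m-1}$. Fix $\delta\in(0,1)$. As $\E[q^{-(1-\delta)}]=\delta^{-n}$, Markov's inequality gives $\Pb(q<m^{-(1-\delta)})\leq m^{-(1-\delta)^2}\delta^{-n}$. Hence
\[\E|\SC(\Prof)|\leq m^{1-(1-\delta)^2}\delta^{-n}+m\exp(-m^{\delta}/2)\leq m^{2\delta+o(1)}.\]
Since $\delta$ is arbitrary and there is always a winner, the result follows.
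\end{proof}

\section{Ties and Other Axioms}\label{Axioms}

Theorem~\ref{Main} concerns two particular standards, but it gives optimal bounds for two classes of rules. We begin with the axioms for defeat of \citet{HP2021}. Besides anonymity and neutrality, they are:
\begin{itemize}
\item \textit{availability}: every profile has a winner;
\item \textit{upward homogeneity}: replacing each voter by two copies preserves every defeat;
\item \textit{two-candidate monotonicity}: in a two-candidate profile, if $y$ defeats $x$, then $y$ still does so after a voter moves $y$ above $x$;
\item \textit{neutral reversal}: adding two voters with opposite ballots does not change the defeat relation;
\item \textit{Coherent IIA}: if $y$ defeats $x$ in $\Prof$, then $y$ defeats $x$ in any $\Prof'$ that agrees with $\Prof$ on $\{x,y\}$ and whose margin graph is obtained from that of $\Prof$ by deleting candidates other than $x,y$ and deleting or weakening edges other than the one between $x$ and $y$.\footnote{The margin graph has an edge from $u$ to $v$, with weight $\Marg(u,v)$, whenever this margin is positive.}
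\end{itemize}

\begin{theorem}[\citealt{HP2021}]\label{HPThm}
Split Cycle satisfies the axioms for defeat. If a defeat rule satisfies them, then each of its defeats, in any profile, is a Split Cycle defeat.
\end{theorem}

Every Split Cycle winner is thus a winner for every such rule, and Theorem~\ref{Main} yields the following.

\begin{corollary}\label{Price}
Every defeat rule satisfying the axioms for defeat has at least $m^{\gamma-o(1)}$ winners w.h.p. The exponent is best possible.
\end{corollary}

For a bound in the other direction, consider \textit{voting methods}, which assign to each profile a nonempty set of winners. A method is \textit{Condorcet consistent} if a candidate with a positive margin over every other is always the unique winner. It satisfies \textit{positive involvement} if a winner remains a winner after the addition of a voter who ranks that candidate first. Split Cycle has both properties \citep{HP2023}.

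\begin{corollary}\label{PosInv}
W.h.p., every Condorcet consistent voting method satisfying positive involvement selects only candidates in the first $m^{\gamma+o(1)}$ places of the Borda ranking. The exponent is best possible.
\end{corollary}

\begin{proof}
We use an argument due to \citet{Moulin1988} and \citet{Perez1995}. Suppose $x$ and $y$ are as in Lemma~\ref{WeakLose}, and let $k=\Std_\Df(y,x,\Prof^{-x,y})$. Since $\eta\sqrt{nL/3}\to\infty$, we have $\Marg(y,x)\geq k+2$ for large $m$. Add $k+1$ voters who rank $x$ first and $y$ second. Then $y$ has a positive margin over every other candidate, so $x$ is not a winner in the new profile. By positive involvement, $x$ was not a winner in $\Prof$. Thus, w.h.p.\ all winners have strength greater than $\theta-5\eta$. The bound on their Borda places follows as in the proof of Theorem~\ref{Main}.1. Split Cycle shows that the exponent cannot be lowered.
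\end{proof}

One might suspect that polynomial ties come from the AS model itself, or from ruling out spoiler effects. The latter is expressed by \textit{stability for winners} \citep{HP2023}: if $x$ wins when $v$ is removed from the election, and $\Marg(x,v)>0$, then $x$ wins when $v$ is present. Neither suspicion is correct. Let $W(x)=\max(\{0\}\cup\{\Marg(u,x)\mid u\neq x\})$ be the worst loss of $x$, and define a defeat rule $g$ by
\[y\mbox{ defeats }x\iff\Marg(y,x)>0\mbox{ and }W(y)<W(x).\]
The idea of eliminating candidates beaten by a better-scoring rival is not new. With approval scores in place of worst losses, it underlies the method known as Definite Majority Choice.

\begin{restatable}{proposition}{Contrast}\label{Contrast}
The rule $g$ is AS representable, anonymous, neutral, acyclic, Condorcet consistent, and stable for winners. W.h.p., it has $m^{o(1)}$ winners.
\end{restatable}

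\section{Conclusion}\label{Conclusion}

Viewing Split Cycle as a comparison of an advantage with a standard shows how many candidates it typically leaves undefeated: about $m^{0.3246}$, drawn from the top of the Borda ranking. No rule satisfying the axioms for defeat has a smaller exponent, and no Condorcet consistent method satisfying positive involvement has a larger one. The AS model itself allows much smaller ties, even together with stability for winners.

Our results identify the exponent only. They do not give the lower-order factors, which matter for elections of ordinary size, and they do not cover the intermediate range in which $n$ is proportional to $\log m$.

\appendix

\section{Appendix}

\subsection{Moderate deviations}

The following estimates are standard. We include a proof because we need them uniformly under assumption (\ref{Regime}).

\begin{lemma}\label{MD}
Fix $d$, $K$, and a sequence $\tau_m\to0$. Let $Y_1,\dots,Y_n$ be independent random vectors in $\mathbb{R}^d$ with mean zero and $\|Y_i\|\leq K$. Suppose that every entry of $\Sigma=\frac1n\sum_i\mathrm{Cov}(Y_i)$ is within $\tau_m$ of the corresponding entry of the identity matrix. Put $T=(nL)^{-1/2}\sum_iY_i$. Then for fixed $c>0$, $p\in\mathbb{R}^d$, and $\delta>0$:
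\begin{enumerate}
\item $\Pb(\|T\|^2\geq2c)\leq m^{-c+o(1)}$;
\item $\Pb(\|T-p\|<\delta)\geq m^{-\|p\|^2/2-o(1)}$.
\end{enumerate}
The error terms are uniform over all such $Y_1,\dots,Y_n$.
\end{lemma}

\begin{proof}
Let $s=\sqrt{L/n}$, which tends to $0$. For fixed $t\in\mathbb{R}^d$, Taylor expansion gives
\begin{equation}\label{mgf}
\ln\E\,e^{L\langle t,T\rangle}=\sum_i\ln\E\,e^{s\langle t,Y_i\rangle}=\frac L2\langle t,\Sigma t\rangle+O(ns^3)=L\Big(\frac{\|t\|^2}2+o(1)\Big).
\end{equation}
By Markov's inequality, $\Pb(\langle v,T\rangle\geq b)\leq m^{-b^2/2+o(1)}$ for each fixed unit vector $v$ and $b>0$. Given $\rho\in(0,1)$, there is a finite set of unit vectors such that every $w\in\mathbb{R}^d$ has $\langle v,w\rangle\geq(1-\rho)\|w\|$ for some $v$ in the set. A union bound gives $\Pb(\|T\|^2\geq2c)\leq m^{-(1-\rho)^2c+o(1)}$. As $\rho$ is arbitrary, part 1 follows.

For part 2, let $\mathbb{Q}$ have density proportional to $e^{L\langle p,T\rangle}$ with respect to $\Pb$. Under $\mathbb{Q}$, the $Y_i$ are independent and bounded, with means $s\,\mathrm{Cov}(Y_i)p+O(s^2)$. Hence $T$ has mean $\Sigma p+O(s)=p+o(1)$, and its coordinates have variance $O(1/L)$. For fixed $\rho\in(0,\delta)$, Chebyshev's inequality gives $\mathbb{Q}(\|T-p\|<\rho)\geq1/2$ for large $m$. On that event, (\ref{mgf}) shows that $d\Pb/d\mathbb{Q}\geq m^{-\|p\|^2/2-\rho\|p\|-o(1)}$. As $\rho$ is arbitrary, part 2 follows.
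\end{proof}

Any fixed finite list of strengths of distinct candidates and residuals of distinct unordered pairs is a vector $T$ of this kind, with $\Sigma$ equal to the identity. We apply Lemma~\ref{MD} to such lists without further comment.

\subsection{Configurations and extensions}

\begin{lemma}\label{Sparse}
Fix a positive integer $h$ and $\sigma>0$. With probability at least $1-m^{-\sigma/2+o(1)}$, every nonempty set $H$ of at most $h$ candidates satisfies
\[\sum_{v\in H}Z_v^2+\sum_{\{u,v\}\subseteq H,\ u\neq v}\xi_{uv}^2\leq2|H|+\sigma.\]
\end{lemma}

\begin{proof}
There are at most $m^j$ sets of size $j$. By Lemma~\ref{MD}.1, each violates the inequality with probability at most $m^{-j-\sigma/2+o(1)}$. Sum over $j\leq h$.
\end{proof}

\begin{lemma}\label{Extension}
Fix an integer $d\geq0$, a vector $p=(z,a_1,\dots,a_d)$, a number $c$ with $0<c<1-\|p\|^2/2$, and $\delta>0$. With probability $1-o(1/m)$, for all distinct $x_1,\dots,x_d$ there are at least $m^c$ other candidates $y$ such that
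\[|Z_y-z|<\delta\quad\mbox{and}\quad|\xi_{yx_j}-a_j|<\delta\mbox{ for }j=1,\dots,d.\]
\end{lemma}

\begin{proof}
Fix $x_1,\dots,x_d$ and condition on all the variables $U_{ix_j}$. For any other candidate $y$, let
\[Y_i^y=(\zeta_i(y),\omega_i(y,x_1),\dots,\omega_i(y,x_d)).\]
These vectors are conditionally independent over all pairs $(i,y)$, and they have conditional mean zero by (\ref{Degenerate}).

The conditional covariance matrix of $Y_i^y$ does not depend on $y$. It is a bounded function of $U_{ix_1},\dots,U_{ix_d}$ whose expectation is the identity matrix. Put $\tau_m=(L/n)^{1/4}$. By Hoeffding's inequality, the average of these matrices over $i$ is entrywise within $\tau_m$ of the identity, except with probability $\exp(-\Omega(n\tau_m^2))=\exp(-\Omega(\sqrt{nL}))$. By (\ref{Regime}), this is smaller than any fixed negative power of $m$.

Outside this exceptional event, Lemma~\ref{MD}.2 applies. The number of suitable $y$ is then conditionally binomial with mean at least $m^{1-\|p\|^2/2-o(1)}$, which exceeds $2m^c$ for large $m$. By the Chernoff bound, this number is below $m^c$ with probability at most $\exp(-m^c/4)$. A union bound over the at most $m^d$ choices of $x_1,\dots,x_d$ completes the proof.
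\end{proof}

\Counting*

\begin{proof}
The bound on the expectation is Lemma~\ref{MD}.1, and the upper bound w.h.p.\ follows by Markov's inequality. For the lower bound, apply Lemma~\ref{Extension} with $d=0$ and $z=t+\delta$, for arbitrarily small $\delta$.

For part 2, observe that
\[B_x-Z_x=\frac1{(m-1)\sqrt{nL}}\sum_{y\neq x}\sum_i\big(\sqrt3\,\sgn(U_{ix}-U_{iy})-\zeta_i(x)\big).\]
Given the variables $U_{ix}$, the $n(m-1)$ summands are independent and have mean zero, and each lies in an interval of length $2\sqrt3$. Hoeffding's inequality gives $\Pb(|B_x-Z_x|>\eta)\leq2\exp(-\eta^2(m-1)L/6)$. Now take a union bound over $x$.
\end{proof}

\subsection{Bounds on the standards}

\Floor*

\begin{proof}
We may assume $\eta<1$. Apply Lemma~\ref{Extension} with $d=1$, $p=(1-\eta/4,\,1-\eta/4)$, and $\delta=\eta/4$. W.h.p., for every $y$ there is a $u\neq y$ with $1-\eta/2<Z_u<1$ and $\xi_{uy}>1-\eta/2$. By (\ref{Decomp}), this proves part 1.

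Next apply Lemma~\ref{Extension} with $d=2$, $p=(0.72,\,-0.41,\,1.13)$, and $\delta=0.004$. This is permitted because $\|p\|^2=1.9634<2$. W.h.p., for all distinct $x,u$ there are at least two other candidates $v$ with
\begin{equation}\label{Bridge}Z_v+\xi_{vx}<0.318\quad\mbox{and}\quad Z_v+\xi_{vu}>1.842.\end{equation}
Assume both events, and let $x\neq y$ with $Z_x\geq\theta$. If $2-Z_y-\eta\leq0$, there is nothing to prove. Otherwise choose $u$ for $y$ as in part 1. We have $u\neq x$, since $Z_u<1<\theta$. Choose $v\notin\{x,u,y\}$ satisfying (\ref{Bridge}). Then
\begin{align*}
M(x,v)&=Z_x-(Z_v+\xi_{vx})>1.162-0.318>0.84,\\
M(v,u)&=(Z_v+\xi_{vu})-Z_u>1.842-1>0.84,\\
M(u,y)&\geq2-Z_y-\eta>0.
\end{align*}
So $x,v,u,y$ is a majority path in $\Prof^{-x,y}$ with the required strength.
\end{proof}

\Ceiling*

\begin{proof}
Fix an integer $r>4/\eta$. Consider the following three events.
\begin{enumerate}
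\item[(a)] Every candidate $u$ has $Z_u\leq1.9$.
\item[(b)] The conclusion of Lemma~\ref{Sparse} holds for $h=2r+1$ and $\sigma=2$.
\item[(c)] For every $x$, there are at least $r$ candidates $y\neq x$ with $|Z_y-z|\leq\eta$, $|\xi_{yx}-a|\leq\eta$, and $Z_y^2+\xi_{yx}^2\geq2-\eta$.
\end{enumerate}
Event (a) fails with probability at most $m^{1-1.9^2/2+o(1)}=m^{-0.805+o(1)}$, and event (b) with probability at most $m^{-1+o(1)}$. For (c), use Lemma~\ref{Extension} with $d=1$, $p=(1-\eta/8)(z,a)$, and $\delta=\eta/8$. The points $(Z_y,\xi_{yx})$ that it provides are within $\eta$ of $(z,a)$ in each coordinate and have norm at least $\sqrt2\,(1-\eta/4)$. So (c) fails with probability $o(1/m)$. For large $m$, all three events hold with probability at least $1-m^{-3/4}$. Assume that they do.

Fix $x$ and a set $A$ of $r$ candidates as in (c). Suppose toward a contradiction that $S_\Df(y,x)>2-Z_y+\eta$ for every $y\in A$. The right-hand side is positive by (a). Hence for each $y\in A$ there is a candidate $u(y)\notin\{x,y\}$ with $M(u(y),y)>2-Z_y+\eta$, that is,
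\begin{equation}\label{Heavy}Z_{u(y)}+\xi_{u(y)y}>2+\eta.\end{equation}
By (a), $\xi_{u(y)y}>0.1$. Since residuals are antisymmetric, we cannot have both $u(y)=y'$ and $u(y')=y$. The $r$ unordered pairs $\{u(y),y\}$ are therefore distinct, and none contains $x$.

Let $N=\{u(y)\mid y\in A\}\setminus A$ and $H=\{x\}\cup A\cup N$. We bound the sum of squares for $H$ from below using three disjoint groups of terms.
\begin{itemize}
\item The terms $Z_y^2+\xi_{yx}^2$, for $y\in A$, contribute at least $r(2-\eta)$.
\item For each $u\in N$, choose one $y\in A$ with $u(y)=u$. By (\ref{Heavy}), $Z_u^2+\xi_{uy}^2\geq(2+\eta)^2/2\geq2+2\eta$. These terms contribute at least $|N|(2+2\eta)$.
\item Each of the remaining $r-|N|$ pairs $\{u(y),y\}$ contributes $\xi_{u(y)y}^2>0.01\geq2\eta$.
\end{itemize}
The total is at least $2r+2|N|+\eta r$. By (b), it is at most $2(1+r+|N|)+2$. Thus $\eta r\leq4$, contrary to the choice of $r$.
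\end{proof}

\subsection{The number of winners}

\Main*

\begin{proof}
For part 1, choose $0<\eta\leq\min\{1/200,\,\varepsilon/10\}$. By Lemma~\ref{WeakLose}, w.h.p.\ every defensible $x$ has $Z_x>\theta-5\eta$. By Lemma~\ref{Counting}.2, every candidate placed at or above such an $x$ in the Borda ranking then has strength greater than $\theta-7\eta$. By Lemma~\ref{Counting}.1, the number of these candidates is at most
\[m^{1-(\theta-7\eta)^2/2+o(1)}\leq m^{\gamma+9\eta+o(1)}\leq m^{\gamma+\varepsilon}.\]

For part 2, let $t\in(\theta,\sqrt2)$ satisfy $1-t^2/2=\gamma-\varepsilon$, and put $\kappa=(t-\theta)/2$. Choose $\delta>0$ so small that
\begin{equation}\label{Delta}\sqrt{5(2+\delta)}\leq\sqrt{10}+\kappa/2\quad\mbox{and}\quad\sqrt{2(2+\delta)}\leq2+\kappa.\end{equation}
Then choose $\eta\in(0,\kappa/3)$ so small that $1-(t-3\eta)^2/2\leq\gamma-\varepsilon+\delta/6$. Let $C$ consist of the candidates in the first $\lfloor m^{\gamma-\varepsilon}\rfloor$ places of the Borda ranking. By Lemma~\ref{Counting}.1, w.h.p.\ at least $|C|$ candidates have strength at least $t-\eta$. So by Lemma~\ref{Counting}.2, w.h.p.\ every $x\in C$ has
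\[Z_x\geq t-3\eta\geq\theta+\kappa.\]

Call $x$ \textit{exposed} if $Z_y^2+\xi_{yx}^2>2+\delta$ for some $y\neq x$. Apply Lemma~\ref{MD}.1 to the vector $(Z_x,Z_y,\xi_{yx})$ and sum over pairs. The expected number of exposed $x$ with $Z_x\geq t-3\eta$ is at most
\[m^{2-((t-3\eta)^2+2+\delta)/2+o(1)}\leq m^{\gamma-\varepsilon-\delta/3+o(1)}.\]
By Markov's inequality, w.h.p.\ only a fraction $o(1)$ of $C$ is exposed.

Now let $x\in C$ be unexposed and let $y\neq x$. The Cauchy--Schwarz inequality and (\ref{Delta}) give $2Z_y+\xi_{yx}\leq\sqrt{10}+\kappa/2$ and $Z_y+\xi_{yx}\leq2+\kappa$. Therefore
\begin{align*}
M(y,x)&=(2Z_y+\xi_{yx})-Z_x-Z_y\leq2-Z_y-\kappa/2,\\
M(y,x)&=(Z_y+\xi_{yx})-Z_x\leq2-\theta<0.84.
\end{align*}
By Proposition~\ref{Floor}.2, applied with $\kappa/2$ in place of $\eta$, w.h.p.\ we have $M(y,x)\leq S_\SC(y,x)$ for all such $x$ and $y$ simultaneously. Thus, every unexposed member of $C$ is a Split Cycle winner. This proves part 2.

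Since $\varepsilon$ is arbitrary and $\SC(\Prof)\subseteq\Df(\Prof)$, both sets have size $m^{\gamma+o(1)}$ w.h.p. This also gives the lower bound on their expected sizes. For the upper bound, Lemmas~\ref{WeakLose} and~\ref{Counting}.1 show that for every fixed $\eta\in(0,1/200]$,
\[\E|\Df(\Prof)|\leq m^{1-(\theta-5\eta)^2/2+o(1)}+m\cdot m^{-3/4}.\]
As $\eta$ is arbitrary and $\gamma>1/4$, the result follows.
\end{proof}

\subsection{A standard with smaller ties}

\Contrast*

\begin{proof}
For distinct $x,y$, let $W^-$ denote worst losses computed in $\Prof^{-x,y}$, and define
\[\Std(y,x,\Prof^{-x,y})=\begin{cases}0&\mbox{if }W^-(y)<W^-(x),\\ W^-(y)&\mbox{otherwise.}\end{cases}\]
If $\Marg(y,x)\leq0$, then $y$ does not defeat $x$ and the margin does not exceed the standard. If $\Marg(y,x)>0$, then $W(y)=W^-(y)$ and $W(x)=\max\{W^-(x),\Marg(y,x)\}$. In that case, $W(y)<W(x)$ holds exactly when the margin exceeds the standard. So this function represents $g$.

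Anonymity and neutrality are clear. The rule is acyclic because $W$ strictly increases along defeats. A Condorcet winner has worst loss $0$ and beats every other candidate, so it defeats all of them. For stability, suppose $x$ wins without $v$ and $\Marg(x,v)>0$. Then $v$ does not defeat $x$. Moreover, adding $v$ leaves $W(x)$ unchanged and lowers no other worst loss, so no other candidate comes to defeat $x$.

Finally, fix $\eta\in(0,1/200]$. Assume the conclusions of Proposition~\ref{Floor} and of Proposition~\ref{Ceiling} with $(z,a)=(\sqrt2,0)$, which hold w.h.p. Let $Z_x\leq\sqrt2-4\eta$, and take the corresponding $y$. Then $M(y,x)\geq2\eta>0$. Hence the scaled worst loss of $y$ equals $S_\Df(y,x)$, which is at most $2-\sqrt2+2\eta$. By Proposition~\ref{Floor}.1, the scaled worst loss of $x$ is at least $2-Z_x-\eta\geq2-\sqrt2+3\eta$. So $y$ defeats $x$. Every winner therefore has strength greater than $\sqrt2-4\eta$, and by Lemma~\ref{Counting}.1 there are w.h.p.\ at most $m^{6\eta}$ such candidates. Since $\eta$ is arbitrary, the proof is complete.
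\end{proof}

\end{document}
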